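\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\sd{\Sigma\Delta}
\def\D{D_{N,s}}
\def\hi{{\hat\infty}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\KL}{KL}
\allowdisplaybreaks

\begin{document}

\title{Quantized Compressed Sensing at the Gaussian Rate\\ for Partial Random Circulant Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Sigma-Delta quantization of $m$ samples, drawn without replacement, of the convolution of a signal in $\R^N$ with a subgaussian vector. For a stable scheme of order $r$ and the usual convex decoder, we show that the error due to quantization is $O\big((s\log(eN/s)/m)^{r-1/2}\big)$ as soon as $m\gtrsim s\log(eN/s)$, for every sparsity level $s\lesssim N/(\log N\log\log N)$. The guarantee is uniform, stable and robust, and has the same form as the one for Gaussian matrices. It doubles the decay exponent obtained by Feng, Krahmer and Saab, and needs neither the random signs nor the additional logarithms of Huynh and Saab. Even without quantization, the number of measurements is new for $s\gg\sqrt N$, and this answers a question of Mendelson, Rauhut and Ward. The proof shows that a random convolution spreads out all sparse vectors simultaneously, by applying the Gaussian transportation inequality to one layer of frequencies at a time.
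\end{abstract}

\section{Introduction}

The goal of compressed sensing \cite{CRT,Donoho} is to estimate a nearly sparse vector $x\in\R^N$ from measurements
\[
y=Ax+e,
\]
where $A$ has $m\le N$ rows and the noise satisfies $\|e\|_2\le\epsilon\sqrt m$. The benchmark is a matrix with independent standard Gaussian entries. If $m$ is at least a constant multiple of
\[
\kappa_s:=s\log(eN/s),
\]
then with high probability, for all $x$, any solution $x^\sharp$ of
\begin{equation}\label{eq:l1}
\min_z\|z\|_1\quad\text{subject to}\quad\|Az-y\|_2\le\epsilon\sqrt m
\end{equation}
obeys
\begin{equation}\label{eq:l1bound}
\|x^\sharp-x\|_2\lesssim \frac{\sigma_s(x)}{\sqrt s}+\epsilon .
\end{equation}
Here $\sigma_s(x)$ is the $\ell_1$ distance from $x$ to the $s$-sparse vectors. The order $\kappa_s$ cannot be lowered for any matrix \cite{FPRU}.

In a digital system the decoder sees only a quantized version of $y$. Sigma-Delta ($\sd$) quantizers work with a fixed alphabet, possibly of one bit, and turn additional measurements into additional accuracy. For Gaussian $A$ and a scheme of order $r$, quantization adds a term of order $(\kappa_s/m)^{r-1/2}$ to \eqref{eq:l1bound} when a suitable convex decoder is used \cite{SWY}.

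Many acquisition devices compute a subsampled convolution, so that $A$ consists of rows of a circulant matrix. Feng, Krahmer and Saab \cite{FKS} analyzed $\sd$ quantization in this setting and obtained the error $(s/m)^{\alpha(r-1/2)}$ for $\alpha<1/2$. Huynh and Saab \cite{HS} later reached $(s\log^4N/m)^{r-1/2}$, after changing the measurement model by giving each sample a random sign. There is a basic obstacle to reaching the Gaussian bound. Even for unquantized measurements, $O(\kappa_s)$ random rows of a circulant matrix were known to suffice only for $s\lesssim\sqrt{N/\log N}$ \cite{MRW}.

\subsection{Contributions}
Our main result, Theorem~\ref{main}, establishes the Gaussian error bound for the matrices, quantizers and decoder of \cite{FKS}, for all $s\lesssim N/(\log N\log\log N)$.
\begin{itemize}
\item The error due to quantization is $O((\kappa_s/m)^{r-1/2})$ whenever $m\gtrsim\kappa_s$. Recovery is uniform in $x$, robust to noise, and stable for signals that are not sparse.
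\item Without quantization, $O(\kappa_s)$ samples give \eqref{eq:l1bound}. This removes the extra logarithmic factors in the high-sparsity regime, a problem left open in \cite{MRW}. With a one-bit distributed noise-shaping quantizer, the error is $O(e^{-cm/\kappa_s})$.
\item The same $\sd$ rate holds for any prescribed set of $m\gtrsim s\log^2(2s)\log^2N$ rows, if the rows are put in random order or, as in \cite{HS}, given random signs.
\item The rate, including its logarithm, cannot be improved under the hypotheses of the theorem. The range of $s$ is optimal up to the factor $\log\log N$.
\end{itemize}
The main new ingredient is Proposition~\ref{spread}. It says that, with high probability, the convolution of \emph{every} sparse unit vector with the random generator has a fixed proportion of entries of constant size. To prove it, we split the spectrum of a sparse vector into layers according to amplitude. Layers of large amplitude have short descriptions, so selecting one adversarially cannot bias a Gaussian generator by much. We remove this bias layer by layer using optimal transport. Since the layers occupy disjoint frequencies, the corrections add in squares, and no factor counting the layers is lost. Section~\ref{sec:related} identifies the parts of the argument that come from earlier work.

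\section{Background and notation}
\subsection{Notation and basic definitions}
We assume $N\ge3$, index $\R^N$ by $\Z_N$, and write $[m]=\{1,\dots,m\}$. The set of unit vectors in $\R^N$ with at most $s$ nonzero entries is $\D$. The Euclidean norm of the $k$ entries of $y$ of largest modulus is denoted by $\|y\|_{[k]}$. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim$ depend only on the subgaussian parameter $L$ introduced below. We have $\kappa_s\ge\max\{s,\log N\}$, and $\kappa_{as}\le a\kappa_s$ for $1\le a\le N/s$.

Let $\hat x(\omega)=\sum_jx_je^{-2\pi ij\omega/N}$ and $\|x\|_\hi=\max_\omega|\hat x(\omega)|$. The circulant matrix $C_x$ is defined by $C_xz=x*z$, where $(x*z)_i=\sum_jx_{i-j}z_j$. Each of its rows has norm $\|x\|_2$, and
\[
\|C_x\|=\|x\|_\hi,\qquad \sum_\omega|\hat x(\omega)|^2=N\|x\|_2^2,\qquad \|x\|_\hi\le\sqrt s\quad\text{for }x\in\D .
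\]
For a set $S=-S\subset\Z_N$, the \emph{frequency projection} onto $S$ is given by $\widehat{Px}=\one_S\hat x$. It is a real orthogonal projection of rank $|S|$, and $C_{Px}=PC_x=C_xP$.

\subsection{Partial random circulant matrices}
Throughout, $\xi\in\R^N$ has independent entries of mean zero and variance one that are $L$-subgaussian, that is, $\P(|\xi_j|>t)\le\exp(1-t^2/L^2)$. The letter $g$ denotes a standard Gaussian vector.

\begin{definition}\label{def:model}
Fix a set $\Lambda\subset\Z_N$ of size $n\ge m$. Let $\Omega=(\Omega_1,\dots,\Omega_m)$ be uniformly distributed over the $m$-tuples of distinct elements of $\Lambda$, independently of $\xi$. Put $R_\Omega y=(y_{\Omega_t})_{t\in[m]}$. We call $A=R_\Omega C_\xi$ a \emph{partial random circulant matrix sampled from $\Lambda$}.
\end{definition}

The model of \cite{FKS} is the case $\Lambda=\Z_N$. At the other extreme, $n=m$ gives a prescribed set of rows in random order. We write $R_\Lambda$ for restriction to $\Lambda$. Our results require $n$ to exceed a constant multiple of
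\begin{equation}\label{eq:nstar}
n_*(s):=\begin{cases}\kappa_s\log N&\text{if }\Lambda=\Z_N,\\ s\log^2(2s)\log^2N&\text{otherwise.}\end{cases}
\end{equation}
For $\Lambda=\Z_N$ this is the restriction $s\lesssim N/(\log N\log\log N)$, which does not involve $m$.

\subsection{Quantization}\label{sec:quant}
A quantizer replaces $y\in\R^m$ by a vector $q=\mathcal Q(y)$ with entries in a finite alphabet. We consider two families.

\subsection*{Sigma-Delta quantization}
Let $D$ be the $m\times m$ matrix with $(Du)_t=u_t-u_{t-1}$, where $u_0=0$. A $\sd$ scheme of order $r$ chooses $q_1,q_2,\dots$ in turn while updating a state vector $u$ such that
\[
y-q=D^ru .
\]
It is \emph{stable}, with constant $\gamma$ and input range $\mu$, if $\|u\|_\infty\le\gamma$ whenever $\|y\|_\infty\le\mu$. For each $\mu<1$ there are stable schemes of all orders with alphabet $\{\pm1\}$ and $\gamma\le(C_\mu r)^r$ \cite{G03,DGK}. As in \cite{SWY,FKS}, we reconstruct by
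\begin{equation}\label{eq:opt}
(x^\sharp,e^\sharp)\in\arg\min_{(z,\nu)}\|z\|_1\quad\text{subject to}\quad
\|D^{-r}(Az+\nu-q)\|_2\le\gamma\sqrt m,\quad\|\nu\|_2\le\epsilon\sqrt m .
\end{equation}

\subsection*{Distributed noise shaping}
We use the following instance of the schemes of Chou and G\"unt\"urk \cite{CG}. Let $\beta=3/2$ and split the measurements into blocks of length $\lambda$. On each block, start from $u_0=0$ and put
\begin{equation}\label{eq:beta}
q_t=\sign(y_t+\beta u_{t-1}),\qquad u_t=y_t+\beta u_{t-1}-q_t\qquad(t\in[\lambda]),
\end{equation}
with $\sign(0)=1$. If $\|y\|_\infty\le1/2$, induction gives $|u_t|\le1$, and telescoping gives
\begin{equation}\label{eq:betatel}
\Big|\sum_{t=1}^\lambda\beta^{-t}(y_t-q_t)\Big|=\beta^{-\lambda}|u_\lambda|\le\beta^{-\lambda}.
\end{equation}

\subsection{Probabilistic Tools}
We rely on four known results. The first is a form of the Hanson--Wright inequality.

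\begin{thm}[{\cite[Theorem 2.1]{RV}}]\label{HW}
For a fixed matrix $M$ and $t>0$, with probability at least $1-2e^{-t}$,
\[
\big|\|M\xi\|_2-\|M\|_F\big|\le C\sqrt t\,\|M\| .
\]
\end{thm}

The second is a consequence of Talagrand's majorizing measure theorem. We state the tail bound that follows from the cited moment bound by Markov's inequality.

\begin{thm}[{see \cite[Theorem 2.3]{KMR}}]\label{comparison}
For a bounded set $T\subset\R^N$ and $\tau\ge1$, with probability at least $1-e^{-\tau}$,
\[
\sup_{t\in T}|\langle\xi,t\rangle|\le C\Big(\E\sup_{t\in T}|\langle g,t\rangle|+\sqrt\tau\sup_{t\in T}\|t\|_2\Big).
\]
\end{thm}

The third is Talagrand's transportation inequality. We write $\KL$ for relative entropy and $H$ for Shannon entropy, both with natural logarithms.

\begin{thm}[\cite{Tal96}]\label{T2}
Let $\pi_0$ be the standard Gaussian measure on a Euclidean space, and let $\pi$ be a probability measure on that space. There is a coupling of $X\sim\pi$ and $X_0\sim\pi_0$ with $\E\|X-X_0\|_2^2\le2\KL(\pi\,\|\,\pi_0)$.
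\end{thm}

The last result is needed only when $\Lambda\ne\Z_N$.

\begin{thm}[{\cite[Theorem 4.1]{KMR}}]\label{KMR}
Let $\delta\in(0,1)$ and $\tau\ge1$. If $n\ge C\delta^{-2}s\max\{\log^2(2s)\log^2N,\tau\}$, then with probability at least $1-e^{-\tau}$ every $x\in\D$ satisfies $\big|\|R_\Lambda(\xi*x)\|_2^2-n\big|\le\delta n$.
\end{thm}

\section{Related Work}\label{sec:related}
\subsection{$\sd$ quantization of compressed sensing measurements}
Polynomial error decay was first proved for Gaussian matrices in \cite{GLPSY}. Saab, Wang and Y{\i}lmaz \cite{SWY} introduced the decoder \eqref{eq:opt}. For matrices with independent subgaussian entries and fixed $r$, they bounded its error by a multiple of
\begin{equation}\label{eq:form}
\gamma\Big(\frac\ell m\Big)^{r-1/2}+\frac{\sigma_s(x)}{\sqrt s}+\sqrt{\frac m\ell}\,\epsilon
\end{equation}
for any $\ell$ with $\kappa_s\lesssim\ell\le m$. A bound of this form is stronger when it allows a smaller $\ell$.

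For $\Lambda=\Z_N$, the main theorem of \cite{FKS} gives \eqref{eq:form} with probability $1-e^{-\eta}$ for
\begin{equation}\label{eq:FKS}
\ell=m(s/m)^\alpha,\qquad 0\le\alpha<\tfrac12,\qquad N\ge m\ge s\,\big(C\eta\log^2N\log^2s\big)^{1/(1-2\alpha)} .
\end{equation}
Thus $\ell>\sqrt{sm}$, and the condition on $m$ deteriorates as $\alpha$ approaches $1/2$. Huynh and Saab \cite{HS} treat bounded orthonormal systems and prescribed rows of a Bernoulli circulant matrix, in both cases with independent random signs on the rows. They combine blocks of measurements with a \emph{condensation operator}, following \cite{CG}, and prove a restricted isometry property for the result. This gives polynomial decay for $\sd$ schemes and exponential decay for distributed noise shaping, with $s\log^4N$ in the role of $\kappa_s$. We also use a condensation operator, although for $\sd$ schemes it appears only in the proof. Memoryless one-bit quantization of circulant measurements is studied in \cite{DJR,DM}.

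\subsection{Sparse recovery from subsampled convolutions}
Theorem~\ref{KMR} gives recovery from any $Cs\log^2(2s)\log^2N$ rows. For random rows and bounded generators, \cite{HPX} gives the restricted isometry property with $Cs\log^2s\log N$ rows. The work closest to ours is that of Mendelson, Rauhut and Ward \cite{MRW}. They prove that $C\kappa_s$ random rows suffice if $s\lesssim\sqrt{N/\log N}$. For larger $s\lesssim N/\log^4N$ they need an additional factor, which is of order $\log^2N\log\log N$ when $s=N^a$ with $1/2<a<1$. They leave open whether it can be removed. We follow their plan of first showing that the full convolution is well spread and then subsampling. Like them, we pass from sparse to arbitrary vectors by the Maurey-type argument of \cite{Oliveira,LM}. Our proof of spreading is different from theirs.

That proof draws on several earlier ideas. Decompositions by the amplitude of the Fourier transform were used for subsampled Fourier matrices by Bourgain \cite{Bourgain} and by Haviv and Regev \cite{HR}. Counting the steps of an online algorithm to bound covering numbers appears in \cite{Zhang}. Burstein, Iosevich and Krause \cite{BIK} run a single descent through all scales and charge its steps to one potential. They use this to obtain the restricted isometry property for $C\kappa_s\log(2s)$ random Fourier rows. The first half of the proof of Lemma~\ref{layers} is their device, in the $\ell_p$ form that they describe from their companion work. For variable-length codes in chaining, see \cite{CR}. Successive couplings are the standard way to tensorize transportation inequalities \cite{Marton,Tal96}, and selection bias is bounded by entropy in \cite{RZ}. Our addition is the coupling along adaptively selected frequency layers in Lemmas~\ref{topk} and~\ref{coupling}.

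\section{Main results}

\begin{thm}\label{main}
There are constants $C_0,C,c>0$, depending only on $L$, with the following property. Let $A$ be an $m\times N$ partial random circulant matrix sampled from a set $\Lambda$ of size $n$. Let $r,s,\ell$ be positive integers with $s\le N$ and
\begin{equation}\label{eq:hyp}
C_0\,s\log(eN/s)\le\ell\le m,\qquad n\ge C_0\,n_*(s).
\end{equation}
With probability at least $1-Ce^{-c\ell}-Ce^{-cn/s}$, the following holds for all $\gamma,\epsilon\ge0$. Whenever $x\in\R^N$ and $e,q\in\R^m$ satisfy
\begin{equation}\label{eq:feasible}
\|D^{-r}(Ax+e-q)\|_2\le\gamma\sqrt m,\qquad\|e\|_2\le\epsilon\sqrt m,
\end{equation}
every solution of \eqref{eq:opt} obeys
\begin{equation}\label{eq:mainbound}
\|x^\sharp-x\|_2\le C(16r)^r\gamma\Big(\frac\ell m\Big)^{r-1/2}+\frac{\sigma_s(x)}{\sqrt s}+C\sqrt{\frac m\ell}\,\epsilon .
\end{equation}
\end{thm}

The first condition in \eqref{eq:feasible} holds when $q=\mathcal Q(Ax+e)$ for a stable $\sd$ scheme and $\|Ax+e\|_\infty\le\mu$. The choice $\ell=\lceil C_0\kappa_s\rceil$ gives the rate announced in the introduction. For $s\ge2$, the conditions \eqref{eq:FKS} imply $N\ge\ell\gtrsim\eta s\log^2N$. Hence Theorem~\ref{main} contains the theorem of \cite{FKS}, including its probability estimate, up to the values of the constants.

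\begin{proof}
We construct a matrix $V$ to which Proposition~\ref{lower} below applies and for which $VD^r$ is small. Put
\[
\lambda=\lfloor m/\ell\rfloor,\qquad b=\lceil\lambda/(4r)\rceil,\qquad p=\lambda-r(b-1).
\]
Let $\psi$ be the $r$-fold convolution on $\Z$ of $b^{-1}\one_{\{0,\dots,b-1\}}$, and let $f=\psi*\one_{[p]}$. Then $f$ is supported in $[\lambda]$ and takes values in $[0,1]$. It equals one at $\lambda-2r(b-1)\ge\lambda/2$ points. Let the $i$th row of $V\in\R^{\ell\times m}$ be $f/\|f\|_2$ shifted by $(i-1)\lambda$. These rows are unit vectors with disjoint supports.

For $a\in\R^\ell$, let $\tilde a$ equal $a_i$ on $(i-1)\lambda+[p]$ and zero elsewhere. The extension of $V^*a$ by zero to $\Z$ is $\psi*\tilde a/\|f\|_2$. Up to sign, $(D^*)^rV^*a$ is the restriction to $[m]$ of the $r$th forward difference of this sequence. The $r$th difference of $\psi$ has $\ell_1$ norm at most $(2/b)^r$, and $\|\tilde a\|_2\le\sqrt\lambda\|a\|_2$. Young's inequality and $\lambda\ge m/(2\ell)$ therefore give
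\[
\|VD^r\|\le\sqrt2\,(2/b)^r\le\sqrt2\,(16r\ell/m)^r .
\]

Let $h=x^\sharp-x$. Both $(x,e)$ and $(x^\sharp,e^\sharp)$ are feasible, so $Ah=D^ru+\nu$ with $\|u\|_2\le2\gamma\sqrt m$ and $\|\nu\|_2\le2\epsilon\sqrt m$. Since $\|V\|=1$,
\[
\frac1{\sqrt\ell}\|VAh\|_2\le2\sqrt{\frac m\ell}\Big(\sqrt2\,(16r\ell/m)^r\gamma+\epsilon\Big).
\]
If $T$ indexes the $s$ largest entries of $x$, then $\|x^\sharp\|_1\le\|x\|_1$ implies $\|h_{T^c}\|_1\le\|h_T\|_1+2\sigma_s(x)$. Thus $\|h\|_1\le2\sqrt s\|h\|_2+2\sigma_s(x)$. Inserting these two estimates into \eqref{eq:lower} and rearranging yields \eqref{eq:mainbound}.
\end{proof}

\begin{prop}\label{lower}
Assume \eqref{eq:hyp}, and let $V\in\R^{\ell\times m}$ be any fixed matrix whose rows are unit vectors with disjoint supports. With probability at least $1-Ce^{-c\ell}-Ce^{-cn/s}$,
\begin{equation}\label{eq:lower}
\|h\|_2\le\frac C{\sqrt\ell}\|VAh\|_2+\frac{\|h\|_1}{4\sqrt s}\qquad\text{for all }h\in\R^N .
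\end{equation}
\end{prop}

We treat the randomness of $\xi$ and that of $\Omega$ separately. Call a vector in $\R^n$ \emph{$\theta$-spread} if at least $\theta n$ of its entries are $\ge\theta$ and at least $\theta n$ are $\le-\theta$. The generator enters mainly through the following statement.

\begin{prop}\label{spread}
There is $\theta>0$, depending only on $L$, such that the following holds if $n\ge Cn_*(s)$. With probability at least $1-Ce^{-cn/s}$, for every $x\in\D$ the vector $R_\Lambda(\xi*x)$ is $\theta$-spread and has Euclidean norm at most $2\sqrt n$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{lower}]
Put $B=\ell^{-1/2}VA$ and $s'=as$, where the integer $a=a(L)$ is chosen at the end. If $C_0$ is large in terms of $a$ and $L$, then $s'\le\ell$ and Proposition~\ref{spread} applies at sparsity $s'$. Fix $\xi$ in the event given there. Since the sampled indices are distinct,
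\begin{equation}\label{eq:crude}
\|Bz\|_2\le2\sqrt{N/\ell}\,\|z\|_2\qquad\text{for all $s'$-sparse }z .
\end{equation}
By Lemma~\ref{sampling} below, there is $c_1=c_1(L)\in(0,1)$ such that each fixed $z\in D_{N,s'}$ satisfies $\|Bz\|_2\ge c_1$, except with probability $Ce^{-c\ell}$ over $\Omega$.

In the unit sphere of each coordinate subspace of dimension $s'$, take a net of mesh $(c_1/4)\sqrt{\ell/N}$. The nets can be chosen with a total of at most
\[
\binom N{s'}\Big(\frac{12}{c_1}\sqrt{N/s'}\Big)^{s'}\le e^{Ca\kappa_s}
\]
points. For large $C_0$, a union bound and \eqref{eq:crude} show that, except with probability $Ce^{-c\ell}$,
\begin{equation}\label{eq:sparselower}
\|Bz\|_2\ge\frac{c_1}2\|z\|_2\qquad\text{for all $s'$-sparse }z .
\end{equation}

Next, given $\Omega$, the $j$th column $(\xi_{\Omega_t-j})_{t\in[m]}$ of $A$ has independent entries. Apply Theorem~\ref{HW} with $M=V$ and $t=\ell$. Except with probability $2Ne^{-\ell}\le2e^{-\ell/2}$, all columns of $B$ then have norm at most $C_1=C_1(L)$.

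Suppose that this bound and \eqref{eq:sparselower} both hold, and let $h\ne0$. Consider the random vector that equals $\|h\|_1\sign(h_j)$ times the $j$th standard basis vector with probability $|h_j|/\|h\|_1$. Let $Z$ be the average of $s'$ independent copies. Then $Z$ is $s'$-sparse and has mean $h$, so
\[
\frac{c_1^2}4\|h\|_2^2\le\frac{c_1^2}4\E\|Z\|_2^2\le\E\|BZ\|_2^2\le\|Bh\|_2^2+\frac{C_1^2\|h\|_1^2}{as}.
\]
Neither $c_1$ nor $C_1$ depends on $a$. Taking $a\ge64C_1^2/c_1^2$ proves \eqref{eq:lower}.
\end{proof}

The next lemma extracts independent signs from the order of the samples.

\begin{lem}\label{sampling}
Let $V$ be as in Proposition~\ref{lower}, and fix $y\in\R^N$ such that $R_\Lambda y$ is $\theta$-spread. Then
\[
\P\big(\|VR_\Omega y\|_2<c_1\sqrt\ell\big)\le Ce^{-c\ell},
\]
where $c_1,c,C>0$ depend only on $\theta$.
\end{lem}
\begin{proof}
By enlarging $C$, we may assume $\ell\ge8/\theta$. Put $p=\lfloor\theta\ell/4\rfloor\ge\theta\ell/8$. Number the rows so that the first $p$ have the smallest supports $I_1,\dots,I_p$. The union $I$ of these supports has size at most $pm/\ell\le\theta n/4$. Extend $\Omega$ to a uniformly random enumeration $\Omega_1,\dots,\Omega_n$ of $\Lambda$, and fix an injection $t\mapsto t'$ from $I$ to $[n]\setminus I$. Set
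\[
d_t=|y_{\Omega_t}-y_{\Omega_{t'}}|,\qquad\varsigma_i^2=\sum_{t\in I_i}V_{it}^2d_t^2 .
\]

Reveal the pairs $(\Omega_t,\Omega_{t'})$ for $t\in I_1$, then for $t\in I_2$, and so on. Whatever the value of $y_{\Omega_t}$, at least $\theta n$ entries of $R_\Lambda y$ differ from it by at least $\theta$. At most $\theta n/2$ indices are ever revealed. Hence $d_t\ge\theta$ with conditional probability at least $\theta/2$. Given the previous blocks, the variable
\[
X_i=\sum_{t\in I_i}V_{it}^2\one_{\{d_t\ge\theta\}}\in[0,1]
\]
therefore has mean at least $\theta/2$, and so $X_i\ge\theta/4$ with conditional probability at least $\theta/4$. The number of $i$ for which this occurs stochastically dominates a binomial variable with parameters $p$ and $\theta/4$. By Chernoff's bound, except with probability $e^{-\theta p/32}$, at least $\theta p/8$ indices satisfy $\varsigma_i^2\ge\theta^3/4$.

Now condition only on the unordered pairs $\{\Omega_t,\Omega_{t'}\}$, $t\in I$. They determine all the $\varsigma_i$, while the orders within the pairs remain independent and uniform. Thus, for $i\le p$,
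\[
(VR_\Omega y)_i=\mu_i+\frac12\sum_{t\in I_i}\varepsilon_tV_{it}d_t
\]
with constants $\mu_i$ and independent random signs $\varepsilon_t$. These $p$ variables are conditionally independent. A Rademacher sum $S$ of variance $\varsigma^2$ has $\E S^4\le3\varsigma^4$, so the Paley--Zygmund inequality gives $\P(S^2\ge\varsigma^2/2)\ge1/12$. By symmetry of $S$, we get $(VR_\Omega y)_i^2\ge\varsigma_i^2/8$ with conditional probability at least $1/24$. A second application of Chernoff's bound, over the indices with $\varsigma_i^2\ge\theta^3/4$, completes the proof.
\end{proof}

We turn to Proposition~\ref{spread}, which follows from three uniform estimates.

\begin{lem}\label{three}
For each $\delta\in(0,1)$ there are $C_\delta,c_\delta>0$, depending only on $\delta$ and $L$, such that the following holds for $n\ge C_\delta n_*(s)$ and $k\in[n]$. With probability at least $1-Ce^{-c_\delta n/s}$, for every $x\in\D$ the vector $y=R_\Lambda(\xi*x)$ satisfies
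\begin{align}
\big|\|y\|_2-\sqrt n\big|&\le\delta\sqrt n,\label{eq:a}\\
\|y\|_{[k]}&\le C_2\sqrt{k\log(en/k)}+\delta\sqrt n,\label{eq:b}\\
\Big|\sum_{i\in\Lambda}y_i\Big|&\le\delta n.\label{eq:c}
\end{align}
The constant $C_2$ depends only on $L$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{spread}]
Choose $b\in(0,1/2)$ with $C_2\sqrt{2b\log(e/(2b))}\le1/4$. Apply Lemma~\ref{three} with $\delta=\sqrt b/16$ and $k=\lceil bn\rceil$. Since $n$ exceeds a large constant, $k\le2bn$. We obtain $\frac78\sqrt n\le\|y\|_2\le2\sqrt n$ and $\|y\|_{[k]}\le\frac38\sqrt n$.

Let $y'$ be $y$ with its $k$ largest entries removed. Then $\|y'\|_2\ge\sqrt n/2$ and $\|y'\|_\infty\le\|y\|_{[k]}/\sqrt k\le b^{-1/2}$, so
\[
\|y\|_1\ge\|y'\|_2^2/\|y'\|_\infty\ge4\delta n .
\]
By \eqref{eq:c}, the positive entries of $y$ sum to at least $\delta n$. Those of size at least $\delta/2$ contribute at least $\delta n/2$. By the Cauchy--Schwarz inequality there are at least $\delta^2n/16$ of them. The same argument applies to $-y$, so we may take $\theta=\delta^2/16$.
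\end{proof}

The proof of Lemma~\ref{three} needs a deterministic decomposition of sparse vectors. From now on,
\[
\Gamma=\sqrt{\kappa_s\log N},\qquad a_j=2^{-j}\sqrt s .
\]

\begin{lem}\label{layers}
Let $K\ge3$, and let $J$ be the least integer with $a_J\le1/(2K^2)$. There are disjoint finite sets of labels $\mathcal W_1,\dots,\mathcal W_J$, surjections $W_j:\D\to\mathcal W_j$, and a function $\phi\ge0$ on the labels with
\begin{equation}\label{eq:kraft}
\sum_{j=1}^J\sum_{w\in\mathcal W_j}e^{-\phi(w)}\le1,
\end{equation}
for which the following holds. To each $x\in\D$ one can assign vectors $z_1,\dots,z_J\in\R^N$ and frequency projections $P_1,\dots,P_J$ onto disjoint sets such that, with $Q_j=P_1+\dots+P_j$:
\begin{enumerate}
\item[(i)] $W_j(x)$ determines $W_i(x)$, $z_i$ and $P_i$ for all $i\le j$;
\item[(ii)] $\sum_ja_j^2\,\phi(W_j(x))\le C\Gamma^2$, with an absolute constant $C$;
\item[(iii)] $\|x-z_j\|_\hi\le a_j$ and $\|P_jz_j\|_\hi\le3Ka_j$;
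\item[(iv)] $\sum_ja_j^2\rank P_j\le3N/K^2$ and $\|x-Q_Jx\|_\hi\le1/K$.
\end{enumerate}
\end{lem}
\begin{proof}
We first construct the $z_j$ by a descent of the kind used in \cite{BIK}. Let $p=2\log(eN/s)\ge2$ and $\Psi(\zeta)=\frac12\|\zeta\|_p^2$. The function $\Psi$ is continuously differentiable. At $\zeta\ne0$, its second derivative in the direction $h$ is at most $(p-1)\|\zeta\|_p^{2-p}\sum_i|\zeta_i|^{p-2}h_i^2$, which by H\"older's inequality is at most $p\|h\|_p^2$. Hence
\begin{equation}\label{eq:smooth}
\Psi(\zeta+h)\le\Psi(\zeta)+\langle\nabla\Psi(\zeta),h\rangle+\frac p2\|h\|_p^2 .
\end{equation}
The potential $G(\zeta)=\Psi(\zeta)-\langle x,\zeta\rangle$ vanishes at zero, and
\[
G(\zeta)\ge-\tfrac12\|x\|_{p/(p-1)}^2\ge-\tfrac12s^{1-2/p}.
\]

Consider the list of $4N$ atoms $\pm(\cos(2\pi\omega t/N))_t$ and $\pm(\sin(2\pi\omega t/N))_t$, $\omega\in\Z_N$. Start at $\zeta=0$ and run phases $j=1,\dots,J$, keeping $\zeta$ from one phase to the next. In phase $j$, as long as $\|x-\nabla\Psi(\zeta)\|_\hi>a_j$, there is an atom $\chi$ with $\langle x-\nabla\Psi(\zeta),\chi\rangle\ge a_j/2$. Record the first such atom and replace $\zeta$ by
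\[
\zeta+\frac{a_j}{2pN^{2/p}}\,\chi .
\]
By \eqref{eq:smooth} and $\|\chi\|_p^2\le N^{2/p}$, this lowers $G$ by at least $a_j^2/(8pN^{2/p})$. The phase therefore ends after a finite number $n_j$ of steps. At that point, record a stop symbol and put $z_j=\nabla\Psi(\zeta)$. Summing the decrements gives
\[
\sum_jn_ja_j^2\le4ps\,(N/s)^{2/p}\le8e\kappa_s .
\]

Let $W_j(x)$ be the word recorded up to the end of phase $j$, and let $\mathcal W_j$ be the set of words that occur. Such a word has exactly $j$ stop symbols and has length $t_j=\sum_{i\le j}(n_i+1)$, which is bounded uniformly in $x$. Replaying the word recovers $z_1,\dots,z_j$ without knowledge of $x$. For a word $w$ of length $t$, put $\phi(w)=t\log(8N+2)$. The alphabet has $4N+1$ letters, so \eqref{eq:kraft} holds. Property (ii) follows from
\[
\sum_ja_j^2t_j\le\frac43\sum_i(n_i+1)a_i^2\le30\kappa_s .
\]

Now define the symmetric sets
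\[
S_j=\{\omega\notin S_1\cup\dots\cup S_{j-1}:|\hat z_j(\omega)|>Ka_j\},
\]
and let $P_j$ project onto $S_j$. This gives (i). For $0\le j\le J$,
\begin{equation}\label{eq:outside}
|\hat x(\omega)|\le(K+1)a_j\qquad\text{if }\omega\notin S_1\cup\dots\cup S_j,
\end{equation}
where the case $j=0$ uses $\|x\|_\hi\le a_0$. On $S_j$ we therefore have $|\hat z_j|\le(K+1)a_{j-1}+a_j\le3Ka_j$, which completes (iii). On $S_j$ we also have $|\hat x|\ge(K-1)a_j$, so Parseval's identity gives $\sum_ja_j^2|S_j|\le N/(K-1)^2\le3N/K^2$. The second part of (iv) follows from \eqref{eq:outside} with $j=J$.
\end{proof}

With this decomposition, write
\[
v_j=P_jz_j,\qquad v=v(x)=\sum_{j=1}^Jv_j,\qquad\rho=x-v=\sum_{j=1}^JP_j(x-z_j)+(x-Q_Jx).
\]
Properties (iii) and (iv) imply
\begin{equation}\label{eq:vbounds}
\|\rho\|_2\le2/K,\qquad\|v\|_2\le2,\qquad\|v\|_\hi\le2\sqrt s .
\end{equation}
The main part $v$ obeys the following bound, which we prove after deducing Lemma~\ref{three} from it.

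\begin{lem}\label{topk}
Let $K\ge3$, $k\in[n]$ and $\tau\ge1$. With probability at least $1-e^{-\tau}$,
\[
\max_{x\in\D}\|R_\Lambda(\xi*v(x))\|_{[k]}\le C_2\Big(\sqrt{k\log(en/k)}+K\Gamma+\sqrt{s\tau}\Big),
\]
where $C_2$ depends only on $L$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{three}]
Put $\tau=c_\delta n/s$. We choose $K$ first, then $c_\delta\le1$ small, and then $C_\delta$ large. In particular, $1\le\tau\le n$.

For \eqref{eq:c}, Hoeffding's inequality and a union bound give, except with probability $2e^{-\tau}$,
\[
\Big|\sum_{i\in\Lambda}y_i\Big|\le\|x\|_1\max_{j\in\Z_N}\Big|\sum_{i\in\Lambda}\xi_{i-j}\Big|\lesssim\sqrt{sn(\log N+\tau)} .
\]
This suffices, because $n_*(s)\gtrsim s\log N$.

For the other two estimates we use a consequence of Theorem~\ref{HW} and \eqref{eq:kraft}. If a matrix $M_w$ is attached to each label $w$, then except with probability $2e^{-\tau}$,
\begin{equation}\label{eq:union}
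\big|\|M_w\xi\|_2-\|M_w\|_F\big|\le C\|M_w\|\sqrt{\phi(w)+\tau}\qquad\text{for all }w .
\end{equation}
We abbreviate $\phi_j=\phi(W_j(x))$.

\emph{Case 1: $\Lambda=\Z_N$.} By (i), we may apply \eqref{eq:union} to the matrices $P_j$ and to the matrices $C_{v_j}$. Theorem~\ref{HW} also gives $\|\xi\|_2\lesssim\sqrt N$, except with probability $2e^{-\tau}$. The terms of $\xi*\rho$ have disjoint frequency supports. By (ii)--(iv),
\begin{align*}
\|\xi*\rho\|_2^2&\le\sum_ja_j^2\|P_j\xi\|_2^2+\frac{\|\xi\|_2^2}{K^2}\\
&\lesssim\sum_ja_j^2(\rank P_j+\phi_j+\tau)+\frac N{K^2}\lesssim\frac N{K^2}+\Gamma^2+s\tau .
\end{align*}
The vectors $\xi*v_j$ are mutually orthogonal, and so are the $v_j$. The triangle inequality in $\R^J$ gives
\[
\big|\|\xi*v\|_2-\sqrt N\|v\|_2\big|^2\le\sum_j\big(\|C_{v_j}\xi\|_2-\|C_{v_j}\|_F\big)^2\lesssim K^2(\Gamma^2+s\tau).
\]
Combine these bounds with $|\|v\|_2-1|\le2/K$ and Lemma~\ref{topk}. We get \eqref{eq:a} and \eqref{eq:b} with $\delta\sqrt N$ replaced by
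\[
C\big(\sqrt N/K+K\Gamma+K\sqrt{s\tau}\big).
\]
Take $K$ to be a large multiple of $1/\delta$. Since $\Gamma^2\le N/C_\delta$ and $s\tau=c_\delta N$, this expression is at most $\delta\sqrt N$ for suitable $c_\delta$ and $C_\delta$.

\emph{Case 2: $\Lambda\ne\Z_N$.} Here \eqref{eq:a} follows from Theorem~\ref{KMR}. Let $\mathcal N$ be a union of $(\delta/4)$-nets of the unit spheres of the $s$-dimensional coordinate subspaces. We can arrange $\log|\mathcal N|\le\kappa_s+s\log(12/\delta)\le n$. In view of \eqref{eq:a}, it suffices to prove \eqref{eq:b} for $x\in\mathcal N$ with $\delta/2$ in place of $\delta$.

Summation by parts gives
\[
\rho=\sum_{j=2}^Jb_j+\rho',\qquad b_j=Q_{j-1}(z_j-z_{j-1}),\qquad\rho'=x-Q_Jz_J .
\]
The label $W_j(x)$ determines $b_j$. By (iii) and (iv),
\[
\|b_j\|_\hi\le3a_j,\qquad\sum_j\|b_j\|_2^2\le\frac9N\sum_{i<j}a_j^2\rank P_i\le\frac9{K^2},\qquad\|\rho'\|_2\le\|\rho'\|_\hi\le\frac1K .
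\]
Apply \eqref{eq:union} to $R_\Lambda C_{b_j}$, whose Frobenius norm is $\sqrt n\|b_j\|_2$. Apply Theorem~\ref{HW} with $t=n+\tau$ to $R_\Lambda C_{\rho'}$ for each $x\in\mathcal N$. Except with probability $4e^{-\tau}$, all $x\in\mathcal N$ then satisfy
\[
\|R_\Lambda(\xi*\rho)\|_2\lesssim\sum_{j=2}^J\Big(\sqrt n\|b_j\|_2+a_j\sqrt{\phi_j}+a_j\sqrt\tau\Big)+\frac{\sqrt n}K
\lesssim\frac{\sqrt{Jn}}K+\sqrt J\,\Gamma+\sqrt{s\tau}.
\]
Take $K=K_0\sqrt{\log(2s)}$ with $K_0\ge4$. Then $J\le\log_2(4K^2\sqrt s)\lesssim\log K_0\log(2s)$. Together with Lemma~\ref{topk}, this proves \eqref{eq:b} on $\mathcal N$ with $\delta\sqrt n$ replaced by
\[
C\Big(\frac{\sqrt{\log K_0}}{K_0}\sqrt n+K_0\sqrt{\log(2s)}\,\Gamma+\sqrt{s\tau}\Big).
\]
Since $\Gamma^2\log(2s)\lesssim n_*(s)$, suitable choices of $K_0$, $c_\delta$ and $C_\delta$ make this at most $\delta\sqrt n/2$.
\end{proof}

Only Lemma~\ref{topk} is left. Its difficulty is that the maximizing vector depends on the generator. The next lemma removes this dependence one layer at a time. The cost for layer $j$ involves only the entropy of the $j$th label, however much information the later labels carry.

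\begin{lem}\label{coupling}
Let $W_1,\dots,W_J$ be finitely valued measurable functions of $g$ such that $W_j$ determines $W_1,\dots,W_{j-1}$. Let $P_j$ be an orthogonal projection determined by $W_j$, and assume $P_iP_j=0$ for $i\ne j$. On an extension of the probability space there are random vectors $g_1,\dots,g_J$ such that, for each $j$, the conditional law of $g_j$ given $(W_j,g_1,\dots,g_{j-1})$ is $N(0,P_j)$, and
\[
\E\|P_jg-g_j\|_2^2\le2H(W_j).
\]
\end{lem}
\begin{proof}
Put $Q_{j-1}=\sum_{i<j}P_i$ and $Z_j=(W_j,Q_{j-1}g)$. Let $\pi_j$ be the conditional law of $P_jg$ given $Z_j$.

Fix a value $w$ with $p_w=\P(W_j=w)>0$. On the event $\{W_j=w\}$, the projections $Q_{j-1}$ and $P_j$ equal fixed matrices $Q$ and $P$ with $QP=0$. The unconditional law of $(Qg,Pg)$ is $N(0,Q)\otimes N(0,P)$. Its law conditional on $W_j=w$ has density at most $1/p_w$ with respect to this product, and hence relative entropy at most $\log(1/p_w)$. By the chain rule for relative entropy, after discarding the nonnegative term for the first marginal,
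\[
\E\big[\KL(\pi_j\,\|\,N(0,P_j))\,\big|\,W_j=w\big]\le\log(1/p_w).
\]
Averaging over $w$ gives
\begin{equation}\label{eq:KL}
\E\KL(\pi_j\,\|\,N(0,P_j))\le H(W_j).
\end{equation}

For each value of $Z_j$, choose a coupling of $\pi_j$ and $N(0,P_j)$ that is optimal for the quadratic cost. This can be done measurably \cite[Corollary 5.22]{Villani}. Let $U_1,\dots,U_J$ be independent uniform variables, independent of $g$. Define $g_j$ as a function of $(Z_j,P_jg,U_j)$ so that, given $Z_j$, the pair $(P_jg,g_j)$ has the chosen coupling as its law. Theorem~\ref{T2} on the range of $P_j$, together with \eqref{eq:KL}, gives the bound on $\E\|P_jg-g_j\|_2^2$.

Given $Z_j$, the vector $g_j$ has law $N(0,P_j)$. This stays true if we also condition on $U_1,\dots,U_{j-1}$, since these are independent of $(Z_j,g_j)$. For $i<j$, both $Z_i$ and $P_ig=P_iQ_{j-1}g$ are functions of $Z_j$. Thus $(W_j,g_1,\dots,g_{j-1})$ is a function of $(Z_j,U_1,\dots,U_{j-1})$, and the assertion about the conditional law follows.
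\end{proof}

\begin{proof}[Proof of Lemma~\ref{topk}]
The maximum in the lemma is $\sup_{t\in T}|\langle\xi,t\rangle|$, where $T$ consists of the vectors $C_{v(x)}^*R_\Lambda^*a$ with $x\in\D$ and $a$ a $k$-sparse unit vector. By \eqref{eq:vbounds}, these vectors have norm at most $2\sqrt s$. By Theorem~\ref{comparison}, it suffices to show that
\begin{equation}\label{eq:gauss}
\E\max_{x\in\D}\|R_\Lambda(g*v(x))\|_{[k]}\lesssim\sqrt{k\log(en/k)}+K\Gamma .
\end{equation}

The vector $v(x)$ depends only on $W_J(x)$. Let $W_J$ now denote the label that attains the maximum, with ties broken in a fixed order. It is a function of $g$, and so are the associated $W_j$, $P_j$, $v_j$ and $v$. Each of its values comes from some $x\in\D$, so the bounds of Lemma~\ref{layers} and \eqref{eq:vbounds} hold for every outcome. Take $g_1,\dots,g_J$ from Lemma~\ref{coupling} and put
\[
Y=\sum_{j=1}^Jv_j*g_j .
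\]

First we compare $Y$ with $g*v$. We have $g*v-Y=\sum_jv_j*(P_jg-g_j)$. The $j$th term lies in the range of $P_j$, so the terms are orthogonal. Moreover, \eqref{eq:kraft} and Gibbs' inequality give $H(W_j)\le\E\phi(W_j)$. Using (iii) and then (ii), we obtain
\begin{equation}\label{eq:transport}
\E\|g*v-Y\|_2^2\le9K^2\sum_ja_j^2\,\E\|P_jg-g_j\|_2^2\le18K^2\,\E\sum_ja_j^2\phi(W_j)\lesssim K^2\Gamma^2 .
\end{equation}

Next we show that each entry of $Y$ is subgaussian. Fix $i\in\Z_N$. The variables $(W_j,g_1,\dots,g_{j-1})$ determine $v_1,\dots,v_j$ and the first $j-1$ terms of $Y$. Conditionally on them, $(v_j*g_j)_i$ is a centered Gaussian of variance at most $\|v_j\|_2^2$. Conditioning successively for $j=J,\dots,1$ gives
\[
\E\exp\Big(tY_i-\frac{t^2}2\sum_j\|v_j\|_2^2\Big)\le1\qquad(t\in\R).
\]
As $\sum_j\|v_j\|_2^2=\|v\|_2^2\le4$, it follows that $\E e^{tY_i}\le e^{2t^2}$. Averaging over $t\sim N(0,1/8)$ yields $\E e^{Y_i^2/16}\le\sqrt2$. By two applications of Jensen's inequality,
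\[
\exp\Big(\frac{\E\|R_\Lambda Y\|_{[k]}^2}{16k}\Big)\le\frac1k\sum_{i\in\Lambda}\E e^{Y_i^2/16}\le\frac{\sqrt2\,n}k .
\]
Hence $\E\|R_\Lambda Y\|_{[k]}\le4\sqrt{k\log(en/k)}$. Together with \eqref{eq:transport} and the triangle inequality, this proves \eqref{eq:gauss}.
\end{proof}

\section{Consequences and sharpness}
\subsection{Other quantizers and measurement models}

\begin{cor}\label{consequences}
Let $A$ be as in Theorem~\ref{main}, assume \eqref{eq:hyp}, and put $\lambda=\lfloor m/\ell\rfloor$. Each of the following holds uniformly in $x$ and $e$, with the probability stated in that theorem.
\begin{enumerate}
\item[(a)] If $y=Ax+e$ and $\|e\|_2\le\epsilon\sqrt m$, then every solution of \eqref{eq:l1} satisfies $\|x^\sharp-x\|_2\le\sigma_s(x)/\sqrt s+C\epsilon$.
\item[(b)] If $\|Ax\|_\infty\le\mu<1$ and $\epsilon=0$, a one-bit $\sd$ scheme of suitable order, followed by \eqref{eq:opt}, gives $\|x^\sharp-x\|_2\le\sigma_s(x)/\sqrt s+Ce^{-c\sqrt\lambda}$. Here $c$ and $C$ also depend on $\mu$.
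\item[(c)] Let $\|Ax+e\|_\infty\le1/2$ and $\|e\|_\infty\le\epsilon$, and quantize $Ax+e$ by \eqref{eq:beta}. Let the $i$th row of $V\in\R^{\ell\times m}$ be the normalization of $(\beta^{-t})_{t\in[\lambda]}$, placed on the $i$th block. Then every minimizer $x^\sharp$ of $\|z\|_1$ subject to $\|V(Az-q)\|_\infty\le3(\beta^{-\lambda}+\epsilon)$ satisfies
\[
\|x^\sharp-x\|_2\le\frac{\sigma_s(x)}{\sqrt s}+C(\beta^{-\lambda}+\epsilon).
\]
\end{enumerate}
\end{cor}
\begin{proof}
For (a), apply Theorem~\ref{main} with $\ell=m$, $\gamma=0$ and $q=y$. For (b), use $\gamma=(C_\mu r)^r$ in \eqref{eq:mainbound} with $r=\max\{1,\lfloor\sqrt{\lambda/(16eC_\mu)}\rfloor\}$. In (c), the vector $(\beta^{-t})_{t\in[\lambda]}$ has $\ell_2$ norm at least $2/3$ and $\ell_1$ norm at most $2$. By \eqref{eq:betatel}, $x$ is therefore feasible, and $\ell^{-1/2}\|VA(x^\sharp-x)\|_2\le6(\beta^{-\lambda}+\epsilon)$. Now apply Proposition~\ref{lower} as in the proof of Theorem~\ref{main}.
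\end{proof}

For the smallest admissible $\ell$, the parameter $\lambda$ is of order $m/\kappa_s$. In \cite{MRW} the rows are picked by independent selectors. Conditionally on their number they form a uniformly random subset, and that number is within a factor of two of its mean $m$ except with probability $2e^{-cm}$. Part (a) therefore also applies to that model.

The rate in the model of \cite{HS} improves as well.

\begin{cor}\label{signs}
Let $\Omega$ be any fixed $m$-tuple of distinct indices. Let $A$ be obtained from $R_\Omega C_\xi$ by multiplying the rows by independent random signs, independent of $\xi$. If $m\ge Cs\log^2(2s)\log^2N$ and $C\kappa_s\le\ell\le m$, then the conclusion of Theorem~\ref{main} holds with $n=m$.
\end{cor}
\begin{proof}
Take $V$, $f$ and $\lambda$ from the proof of Theorem~\ref{main}. Let $F\subset[m]$ consist of the positions at which one of the $\ell$ shifts of $f$ equals one. Then $|F|\ge\ell\lambda/2\ge m/4$, and the corresponding entries of $V$ are at least $\lambda^{-1/2}$.

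In the proof of Proposition~\ref{lower}, apply Proposition~\ref{spread} to both $\{\Omega_t:t\in[m]\}$ and $\{\Omega_t:t\in F\}$. The first application gives \eqref{eq:crude}. By the second, for $z\in D_{N,s'}$ and $y=\xi*z$, at least $\theta\ell\lambda/2$ positions $t\in F$ have $|y_{\Omega_t}|\ge\theta$. At least $\theta\ell/4$ blocks must then contain $\theta\lambda/4$ or more of these positions. Given $\xi$, the entries of $VAz$ for these blocks are independent Rademacher sums of variance at least $\theta^3/4$. The Paley--Zygmund and Chernoff inequalities give the conclusion of Lemma~\ref{sampling} for $VAz$. The remaining steps are unchanged.
\end{proof}

\subsection{The error rate}
Theorem~\ref{main} allows $\gamma$ to be any upper bound on the stability constant. We show that its rate is attained for every stable quantizer once $\gamma$ is twice that constant. This is a statement about the decoder \eqref{eq:opt}; we make no claim about other decoders.

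\begin{prop}\label{sharp}
Let $A$ be as in Definition~\ref{def:model}, with $s\le N/16$ and $40r\le\kappa_s\le m$. Let $\mathcal Q$ be a stable scheme of order $r$ with constant $\gamma/2$ and input range $\mu$. With probability at least $0.99$, there is a $2s$-sparse $x$ with $\|Ax\|_\infty\le\mu$ for which \eqref{eq:opt}, with $q=\mathcal Q(Ax)$ and $\epsilon=0$, has error
\[
\|x^\sharp-x\|_2\ge c(r,L)\min\Big\{\gamma\Big(\frac{\kappa_s}m\Big)^{r-1/2},\ \frac\mu{\sqrt{\log(2m)}}\Big\}.
\]
\end{prop}
For fixed $r,\gamma,\mu$, the minimum has the order of its first term whenever $m\ge\kappa_s\log(2m)$.
\begin{proof}
There are at least $(N/(4s))^{s/2}\ge e^{\kappa_s/6}$ subsets of $\Z_N$ of size $s$ whose pairwise intersections have fewer than $s/2$ elements \cite[Lemma 10.12]{FR}. Multiply their normalized indicator vectors by one diagonal matrix of random signs, independent of $A$. This gives a set $\mathcal X\subset\D$ with mutual distances at least one. The signs cancel the cross terms between different columns of $A$, and each column has identity covariance. Hence $\E(Az)(Az)^*=I$ for each $z\in\mathcal X$.

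Let $\ell=\lfloor\kappa_s/(40r)\rfloor$. The $j$th largest singular value of $D^{-r}$ is at most $C_r(m/j)^r$ \cite{GLPSY}. Let $\zeta_j(z)$ be the coordinates of $Az$ in the corresponding basis of right singular vectors. The quantity
\[
F(z)=\frac1\ell\sum_{j=1}^m\min\{1,(\ell/j)^{2r}\}\,\zeta_j(z)^2+\frac{\|Az\|_\infty^2}{\log(2m)}
\]
has expectation at most $C$. By Markov's inequality, applied twice, there is $R=R(L)$ such that with probability at least $0.99$, at least half of the $z\in\mathcal X$ have $F(z)\le R^2$.

For these $z$, the vectors $((\ell/j)^r\zeta_j(z))_{j\le\ell}$ lie in the ellipsoid with semi-axes $R\sqrt\ell\,(\ell/j)^r$. By a volume comparison, the number of balls of radius $R\sqrt\ell$ needed to cover it is at most
\[
3^\ell\prod_{j\le\ell}(\ell/j)^r\le(3e^r)^\ell<|\mathcal X|/2 .
\]
Two of the vectors therefore lie in the same ball. The difference $h$ of the corresponding elements of $\mathcal X$ is $2s$-sparse and satisfies
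\[
\|h\|_2\ge1,\qquad\|D^{-r}Ah\|_2\le4C_rR\,(m/\ell)^r\sqrt\ell,\qquad\|Ah\|_\infty\le2R\sqrt{\log(2m)} .
\]
Let $x=th$, where $t$ is the lower bound in the statement. If $c(r,L)$ is small enough, then $\|Ax\|_\infty\le\mu$ and $\|D^{-r}Ax\|_2\le\gamma\sqrt m/2$. Stability gives $\|D^{-r}q\|_2\le\gamma\sqrt m$. Thus $(0,0)$ is feasible in \eqref{eq:opt}, so $x^\sharp=0$ and the error is at least $t$.
\end{proof}

\subsection{The range of sparsity}
Some restriction on $s$ is necessary, even when $m=N$. Let $\xi$ be Gaussian and $\Lambda=\Z_N$. Suppose that $s$ divides $N$ and that $N/s=o(\log N)$ as $N\to\infty$. For $1\le k<s/2$, let $x^{(k)}\in\D$ be proportional to $\cos(2\pi kj/N)$ on the multiples $j$ of $N/s$, and zero elsewhere. Its Fourier transform is constant on $\pm k+s\Z_N$ and vanishes off that set.

The variables $\|\xi*x^{(k)}\|_2^2/N$ are therefore independent, and each is an average of $N/s$ independent standard exponential variables. For fixed $\delta\in(0,1)$, each is at most $\delta$ with probability at least $(\delta/2)^{N/s}=N^{-o(1)}$. There are $N^{1-o(1)}$ of them, so their minimum tends to zero in probability.

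Let $x$ attain this minimum. Since $\E_\Omega\|Ax\|_2^2/m=\|\xi*x\|_2^2/N$, the number $\epsilon=\|Ax\|_2/\sqrt m$ also tends to zero in probability. With $e=-Ax$, $q=0$ and $\gamma=0$, condition \eqref{eq:feasible} holds, while the decoder returns zero and has error one. This contradicts \eqref{eq:mainbound} for $\ell=m$ and any fixed $C$. Hence the range of $s$ in Theorem~\ref{main} cannot in general extend beyond order $N/\log N$. We do not know whether the remaining factor $\log\log N$ is needed.

\end{document}
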